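\documentclass[a4paper,11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{a4wide}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\C}{\mathbb{C}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\Mat}{\operatorname{Mat}}

\begin{document}

\title{On minimal rational Lax matrices and non-abelian lifts\\ of the $F$-list of Yang--Baxter maps}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the smallest size of a strong rational Lax matrix for each quadrirational Yang--Baxter map of the $F$-list. One formula gives an irreducible strong $3\times3$ Lax matrix for all five maps, including $F_{IV}$. By classifying the rational $2\times2$ Lax matrices of $F_I$, $F_{II}$ and $F_{IV}$, we show that these three maps have no smaller irreducible strong one. We then prove that no Yang--Baxter map given by non-commutative rational expressions reduces to $F_I$, $F_{II}$ or $F_{IV}$. In particular, the non-abelian maps $\mathcal F_I,\mathcal F_{II},\mathcal F_{IV}$ and $\mathcal H_I$ in the literature do not satisfy the Yang--Baxter equation. Finally, over any algebra with an involution, we construct Yang--Baxter maps that extend the whole $F$-list, together with strong rational Lax matrices.
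\end{abstract}

\section{Introduction}

Set-theoretical solutions of the Yang--Baxter equation \cite{Drin,Ves} generate commuting transfer maps, whose integrals come from Lax matrices. The basic examples on $\mathbb{CP}^1\times\mathbb{CP}^1$ are the $F$-list of Adler, Bobenko and Suris \cite{ABS} and the $H$-list of \cite{PSTV}. Four non-abelian lists, $\mathcal K,\Lambda,\mathcal H$ and $\mathcal F$, were proposed by Kassotakis and Kouloukas \cite{KK}.

The method of Suris and Veselov \cite{SV} gives a $2\times2$ Lax matrix for each map of the $F$-list, but for $F_I,F_{II}$ and $F_{IV}$ this matrix contains square roots. Kassotakis, Kouloukas and Nieszporski \cite{KKN} used symmetries to obtain rational refactorization problems instead. They point out two limitations. The problems involve two different matrices, so they are not Lax representations in the usual sense, and the method does not reach $F_{IV}$. Refactorization problems with several matrices have since been studied further in \cite{KRK}.

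In this paper we remove both limitations and determine what is optimal. Theorem \ref{main} gives a single strong rational Lax matrix for every map of the $F$-list, along with matching lower bounds on its size. Theorem \ref{nogo} shows that the square roots also obstruct non-abelian extensions: no ordering or rewriting of the formulas for $F_I,F_{II}$ or $F_{IV}$ gives a non-abelian Yang--Baxter map. This corrects a claim of \cite{KK} that is used in \cite{KKN}. Theorem \ref{star} shows that the obstruction disappears when the algebra carries an involution, such as matrix transposition.

\subsection{Yang--Baxter maps and rational Lax matrices}

A family $R^{p,q}:(x,y)\mapsto(u,v)$ is a parametric \emph{Yang--Baxter (YB) map} if
\begin{equation}\label{YB}
R^{q,r}_{23}\circ R^{p,r}_{13}\circ R^{p,q}_{12}=R^{p,q}_{12}\circ R^{p,r}_{13}\circ R^{q,r}_{23},
\end{equation}
where the subscripts indicate the two entries of $(x,y,z)$ on which the map acts. A square matrix $L(x,p,\zeta)$ is a \emph{Lax matrix} of $R$ if $(u,v)=R^{p,q}(x,y)$ satisfies
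\begin{equation}\label{lax}
L(u,p,\zeta)L(v,q,\zeta)=L(y,q,\zeta)L(x,p,\zeta)
\end{equation}
identically in $\zeta$. It is \emph{strong} if, for generic $x,y,p,q$, there is no other solution $(u,v)$. It is \emph{rational} if its entries are rational in $x,p,\zeta$. It is \emph{irreducible} if, for generic fixed $p,\zeta$, its values have no common non-trivial invariant subspace.

We use the following standard criterion \cite{Ves,KP}. If a map satisfies \eqref{lax}, and the product $L(x,p,\zeta)L(y,q,\zeta)L(z,r,\zeta)$ determines $x,y,z$, then the map satisfies \eqref{YB}.

\subsection{The $F$-list and pencils of conics}

The maps $F_I,\dots,F_V$ are written out in Appendix \ref{app}. Table \ref{conics} assigns to each of them a pencil of quadratic forms $Q_p=Q_0+pQ'$ on $\C^3$. We use the same letters for the symmetric matrices of these forms. Throughout, $p,q,r$ are distinct complex numbers for which the conics $C_p=\{Q_p=0\}$, $C_q$, $C_r$ are smooth. Solving $Q_p(1,x,w)=0$ for $w$ gives a parametrization of $C_p$,
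\[
X=X_p(x)=(1,\;x,\;w_p(x))^T.
\]

\begin{table}[htbp]
\centering\small
\begin{tabular}{|c|c|c|c|c|c|}
\hline
 & $F_I$ & $F_{II}$ & $F_{III}$ & $F_{IV}$ & $F_V$\\ \hline
$Q_p(1,x,w)$ & $x(x-1)-(x-p)w$ & $px(x-1)-w$ & $px^2-w$ & $x(x-p)-w$ & $x^2+p-w$\\ \hline
excluded $p$ & $0,1$ & $0$ & $0$ & none & none\\ \hline
\end{tabular}
\caption{The pencils of conics of the $F$-list}\label{conics}
\end{table}

The maps have the following description \cite{ABS}: the line through $X=X_p(x)$ and $Y=X_q(y)$ meets $C_p$ again at $U=X_p(u)$ and $C_q$ again at $V=X_q(v)$. Two consequences will be used repeatedly.
\begin{enumerate}
\item[(P1)] Any two of $x,u,y,v$ are algebraically independent.
\item[(P2)] A rational identity among $x,u,y,v$ remains true after the exchange $x\leftrightarrow u$, and also after the exchange $y\leftrightarrow v$.
\end{enumerate}

\section{Rational Lax matrices of minimal size for the $F$-list}

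Our result in the abelian setting is the following.

\begin{theorem}\label{main}
\begin{enumerate}
\item Every map of the $F$-list has the irreducible, strong, rational $3\times3$ Lax matrix
\begin{equation}\label{L3}
\mathcal L(x,p,\zeta)=(\zeta-p)I-\frac{2\,XX^TQ_\zeta}{X^TQ'X},\qquad X=X_p(x),
\end{equation}
which is of degree one in $\zeta$.
\item The maps $F_I$ and $F_{II}$ have no strong rational Lax matrix of size less than $3$.
\item The map $F_{IV}$ has the strong polynomial Lax matrix
\begin{equation}\label{tri}
\begin{pmatrix}1& x-\frac p2+\zeta\big((x-p)^2-\frac{p^2}{2}\big)\\[1mm] 0&-1\end{pmatrix}.
\end{equation}
Every strong rational Lax matrix of $F_{IV}$ of size less than $3$ has size $2$ and is reducible. An $x$-independent conjugation makes it triangular with an $x$-independent diagonal.
\end{enumerate}
\end{theorem}

Products of the matrices \eqref{tri} have constant spectrum and give no integrals, which is why irreducibility matters. For $F_{IV}$ the matrix \eqref{L3} is
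\[
\mathcal L(x,p,\zeta)=\begin{pmatrix}
-x&2-\zeta/x&-1/x\\
x(p-\zeta-x)&2x-p&-1\\
x(x-p)(p-\zeta-x)&(x-p)(2x-\zeta)&\zeta-x
\end{pmatrix}.
\]
Item 1 rests on classical ideas. Up to a scalar factor, \eqref{L3} is the projective Lax matrix of \cite{SV} carried over by $PGL_2\simeq SO_3$, and the computation below is Desargues' involution theorem. The lower bounds take more work and are proved in Section \ref{sec22}.

\begin{proof}[Proof of item 1]
Since $Q_\zeta(X)=(\zeta-p)Q'(X)$, we have $\mathcal L=(\zeta-p)S_X$, where $S_X$ is the $Q_\zeta$-orthogonal reflection along $X$. Let $\ell\subset\C^3$ be the plane containing $X,U,Y,V$. For generic data $\C^3=\ell\oplus\ell^\perp$, and the four reflections fix $\ell^\perp$ pointwise.

Choose coordinates $(s,t)$ on $\ell$ with $Q_\zeta|_\ell=st$. The reflection along a vector of slope $\tau=t/s$ is $(s,t)\mapsto(-t/\tau,-\tau s)$. Hence $S_US_V=S_YS_X$ is equivalent to
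\begin{equation}\label{slopes}
\tau_X\tau_U=\tau_Y\tau_V .
\end{equation}
Write $Q'|_\ell=as^2+bst+ct^2$. The slopes of the two zeros of $Q_p|_\ell=st+(p-\zeta)Q'|_\ell$ have product $a/c$, which does not depend on $p$. This proves \eqref{slopes}, and therefore \eqref{lax}.

At $\zeta=p$ the matrix $\mathcal L(v,q,p)$ is invertible, while $\mathcal L(u,p,p)$ has image $\C U$. So the left side of \eqref{lax} determines $u$. Cancelling the first factor and putting $\zeta=q$ determines $v$. Thus $\mathcal L$ is strong.

If a subspace $W$ is invariant under $S_X$, then $X\in W$ or $X\in W^\perp$. For $W\neq0,\C^3$ this holds for at most four points of $C_p$. Thus $\mathcal L$ is irreducible.
\end{proof}

\subsection{The rational $2\times2$ Lax matrices of $F_I$, $F_{II}$ and $F_{IV}$}\label{sec22}

We solve the Lax equation for a single pair $(p,q)$, with no ansatz and no bound on degrees. The functions $x,u,y,v$ define a planar $4$-web, and we use two classical tools of web geometry \cite{BB,PP}. One is the rigidity of linear $4$-webs, whose short proof we recall. The other is Bol's bound: the local relations $f_1(x)dx+f_2(u)du+f_3(y)dy+f_4(v)dv=0$ form a vector space of dimension at most $3$. Gyotoku \cite{Gy} recently applied this bound to maps of the $H$-list, in a probabilistic problem.

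\begin{proposition}\label{class}
Let $(u,v)=F^{p,q}(x,y)$, where $F$ is $F_I$, $F_{II}$ or $F_{IV}$. Let $A,B\in GL_2(\C(x))$ satisfy $A(u)B(v)=B(y)A(x)$. Up to constant scalar factors and a common constant conjugation, one of the following holds.
\begin{enumerate}
\item[(a)] $A$ and $B$ are constant commuting matrices.
\item[(b)] $A=\begin{pmatrix}0&f\\ 1/f&0\end{pmatrix}$ and $B=\begin{pmatrix}0&g\\ 1/g&0\end{pmatrix}$, with $f(x)f(u)=g(y)g(v)$. Here
\[
f=c\,x^i(x-1)^j(x-p)^k,\qquad g=c'\,x^i(x-1)^j(x-q)^k,\qquad i,j,k\in\mathbb Z,
\]
with $k=0$ for $F_{II}$ and $j=k=0$ for $F_{IV}$.
\item[(c)] $A=\begin{pmatrix}1&f\\ 0&-1\end{pmatrix}$ and $B=\begin{pmatrix}1&g\\ 0&-1\end{pmatrix}$, with $f(x)+f(u)=g(y)+g(v)$. Modulo constants, $(f,g)$ is zero for $F_I$, a multiple of $(px,qx)$ for $F_{II}$, and a linear combination of $(x,x)$ and $((x-p)^2,(x-q)^2)$ for $F_{IV}$.
\end{enumerate}
\end{proposition}

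\begin{proof}
Put $a=A(x)$, $a'=A(u)$, $b=B(y)$, $b'=B(v)$. By (P1), if one of $A,B$ is constant then so is the other, and (a) holds. Assume that neither is constant.

\emph{Step 1: reduction to $\mathfrak{sl}_2$.} By (P2) we have both $a'b'=ba$ and $ab'=ba'$. Eliminating $b'$ gives
\[
e\,b\,e=b,\qquad e:=a\,(a')^{-1}.
\]
Hence $(\det a)^2=(\det a')^2$. By (P1), $\det A$ is constant, so $\det e=1$. Since $A$ is not constant, $e\ne\pm I$.

Write $e=e_0I+E$ with $E\neq0$ traceless. Then $e^{-1}=e_0I-E$, and $eb=be^{-1}$ becomes $Eb+bE=0$. The anticommutator of two traceless $2\times2$ matrices is scalar, so this forces $\operatorname{tr}b=0$ and $\operatorname{tr}(Eb)=0$. Exchanging the roles of $A$ and $B$ shows that $\operatorname{tr}A=0$ and that $\det B$ is constant. Rescale so that $\det A=\det B=-1$, that is, $A^2=B^2=I$.

Now $E=\frac12[a,a']\neq0$. So $a,a'$ are linearly independent, and they span the orthogonal complement of $E$ in $\mathfrak{sl}_2$ for the trace form. Using (P2) for $b'$, we obtain
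\begin{equation}\label{coplanar}
b,\;b'\in\operatorname{span}(a,a').
\end{equation}

\emph{Step 2: the values of $A$ do not span $\mathfrak{sl}_2$.} Suppose that they do. Then $A$ parametrizes a curve of degree at least two in $\mathbb P(\mathfrak{sl}_2)$. Let $\Phi$ send the line $\ell$ through $X,U,Y,V$ to the line through $a,a',b,b'$. A generic line of $\mathbb P(\mathfrak{sl}_2)$ is a chord of this curve. So $\Phi$ is a dominant map between the dual planes, and it is biholomorphic near a generic $\ell$.

In the dual plane, the pencils of lines through $X,U,Y,V$ are four distinct straight lines through the point $\ell$, and $\Phi$ maps each of them into a straight line. In affine coordinates $(\xi,\eta)$, the preimages of straight lines under a local biholomorphism are the solutions of an equation
\[
\eta''=h_0+h_1\eta'+h_2(\eta')^2+h_3(\eta')^3,\qquad h_i=h_i(\xi,\eta).
\]
Here the cubic has four roots at each point, so it vanishes. Thus $\Phi$ maps all lines to lines, and so it is projective. Dually, there is a linear isomorphism $\gamma:\C^3\to\mathfrak{sl}_2$ with
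\[
A(x)=\lambda(x)\,\gamma(X_p(x)),\qquad B(y)=\mu(y)\,\gamma(X_q(y)),
\]
where $\lambda,\mu$ are rational because $A,B$ are. The non-degenerate quadratic form $N=-\det\circ\gamma$ then satisfies
\begin{equation}\label{squares}
N(X_p(x))=\lambda(x)^{-2},\qquad N(X_q(y))=\mu(y)^{-2}.
\end{equation}

For generic $\ell$, the plane $\gamma(\ell)$ is conjugate to the plane of matrices $\left(\begin{smallmatrix}0&s\\ t&0\end{smallmatrix}\right)$, so that $N|_\ell=st$. In these coordinates $a'b'=ba$ implies \eqref{slopes}. The forms $Q_p|_\ell$ and $Q_q|_\ell$ are proportional to $(t-\tau_Xs)(t-\tau_Us)$ and $(t-\tau_Ys)(t-\tau_Vs)$, which by \eqref{slopes} differ by a multiple of $st$. Hence $N|_\ell,Q_p|_\ell,Q_q|_\ell$ are linearly dependent. This is a closed condition, so it holds for every line $\ell$.

In all three cases $Z=(1,0,0)^T=X_p(0)=X_q(0)$ lies on both conics. On a generic line through $Z$ the forms $Q_p,Q_q$ are independent, so $N(Z)=0$. Both functions in \eqref{squares} therefore vanish at $0$, and being squares they vanish to order at least two. So $Z$ is $N$-orthogonal to
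\[
Z,\qquad (0,1,w_p'(0))^T,\qquad (0,1,w_q'(0))^T .
\]
We have $w_p'(0)=1/p$ for $F_I$, and $w_p'(0)=-p$ for $F_{II}$ and $F_{IV}$. These three vectors are thus a basis, which contradicts the non-degeneracy of $N$.

\emph{Step 3: the remaining cases.} The values of $A$ span a plane in $\mathfrak{sl}_2$, and by \eqref{coplanar} this plane contains the values of $B$. Its orthogonal complement is spanned by a semisimple or a nilpotent matrix. Accordingly, the plane is conjugate to that of the antidiagonal or of the upper triangular matrices. This gives the matrices and the functional equations in (b) and (c).

Appendix \ref{app} lists three relations in separated variables for each of our three maps. Their differentials, taken logarithmically for the multiplicative ones, are linearly independent. By Bol's bound they span all relations. So $(d\log f,d\log g)$ in case (b), and $(df,dg)$ in case (c), is a linear combination of the pairs given by
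\[
F_I:\ \frac{dx}{x},\ \frac{dx}{x-1},\ \frac{dx}{x-p};\qquad
F_{II}:\ \frac{dx}{x},\ \frac{dx}{x-1},\ p\,dx;\qquad
F_{IV}:\ \frac{dx}{x},\ dx,\ (x-p)dx,
\]
with $q$ in place of $p$ in the second member of each pair. For rational $f$, the form $df$ has no residues, while $d\log f$ has only simple poles, with integer residues. The stated expressions follow.
\end{proof}

\begin{proof}[Proof of items 2 and 3 of Theorem \ref{main}]
Let $L$ be a rational $2\times2$ Lax matrix. Size $1$ is included by taking scalar matrices. Fix generic $p,q$ and put $A=L(\cdot,p,\zeta)$, $B=L(\cdot,q,\zeta)$. The algebraic closure of $\C(\zeta)$ is isomorphic to $\C$ as a field, and the maps are defined over $\mathbb Q(p,q)$. So Proposition \ref{class} holds with this closure as the field of constants.

Suppose that $\det L\not\equiv0$, and consider \eqref{lax} as an equation for unknowns $(\hat u,\hat v)$. In case (a) every pair solves it. This covers scalar matrices, and also case (c) for $F_I$. In case (b) the equation is $f(\hat u)/f(u)=g(\hat v)/g(v)$. In case (c) for $F_{II}$ it is satisfied whenever $p(\hat u-u)=q(\hat v-v)$. Each of these is a single equation free of $\zeta$, so it has a curve of solutions through $(u,v)$. Hence $L$ can be strong only for $F_{IV}$, in case (c).

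Suppose that $\det L\equiv0$. If $A(u)B(v)\equiv0$, every pair is a solution. Otherwise both sides of \eqref{lax} have rank one, so $\operatorname{im}A(u)=\operatorname{im}B(y)$ and $\ker B(v)=\ker A(x)$. By (P1) these lines are constant. Thus $A=fE$ and $B=gE$ with $E$ constant and $f(u)g(v)=g(y)f(x)$. By the scalar case $f,g$ are constant, and $L$ is not strong.

Finally, for \eqref{tri} the two coefficients of \eqref{lax} in $\zeta$ are the last two relations for $F_{IV}$ in Appendix \ref{app}. The first says that $(u-p)-(v-q)=y-x\neq0$. The second prescribes $(u-p)^2-(v-q)^2$. Together they determine $u$ and $v$.
\end{proof}

The maps $F_{III}$ and $F_V$ have known rational $2\times2$ Lax matrices, which are strong and irreducible (see \cite{KKN} and Remark \ref{rem35}). Size $1$ is impossible for them too, since the determinant argument of Step 1 applies to the whole list. The minimal sizes are collected in Table \ref{sizes}.

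\begin{table}[htbp]
\centering
\begin{tabular}{|l|c|c|c|c|c|}
\hline
 & $F_I$ & $F_{II}$ & $F_{III}$ & $F_{IV}$ & $F_V$\\ \hline
strong & 3&3&2&2&2\\ \hline
strong and irreducible & 3&3&2&3&2\\ \hline
\end{tabular}
\caption{Minimal sizes of rational Lax matrices of the $F$-list}\label{sizes}
\end{table}

\section{Non-abelian lifts and their Lax matrices}

In this section the variables lie in an associative unital $\C$-algebra, and the parameters are complex numbers. Identities are asserted wherever all the inverses involved exist, including those in the Lax matrices.

\subsection{Maps obtained through a symmetry}

A \emph{symmetry} of a YB map $R$ is a family of bijections $\sigma_p$ such that $\sigma_p\times\sigma_q$ commutes with $R^{p,q}$. Then $R^\sigma=(\sigma_p^{-1}\times Id)R^{p,q}(Id\times\sigma_q)$ is again a YB map \cite{PSTV,KK}. For symmetries of finite order, the two-matrix problem of \cite[Theorem 2.1]{KKN} can be replaced by a Lax representation.

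\begin{proposition}\label{cyclic}
Let $R$ have a (strong) Lax matrix $L$ and a symmetry with $\sigma_p^n=Id$. Let $E_{ij}$ denote the $n\times n$ matrix units, with indices modulo $n$. Then $\sum_{k=0}^{n-1}E_{k+1,k}\otimes L(\sigma_p^k(x),p,\zeta)$ is a (strong) Lax matrix of $R^\sigma$.
\end{proposition}

\begin{proof}
The blocks of \eqref{lax} read $L(\sigma^{k+1}u)L(\sigma^kv)=L(\sigma^{k+1}y)L(\sigma^kx)$. For each $k$, the equality $(u,v)=R^\sigma(x,y)$ is equivalent to $(\sigma^{k+1}u,\sigma^kv)=R(\sigma^kx,\sigma^{k+1}y)$. Both claims follow.
\end{proof}

Sometimes the size need not grow. The generic map $\mathcal K_I$ of \cite{KK} has the strong Lax matrix
\begin{equation}\label{LK}
L_{\mathcal K}(x,p,\zeta)=\diag(1,x^{-1})\begin{pmatrix}1&\zeta\\ 1&p\end{pmatrix}\diag(x-p,\,1-x).
\end{equation}
The generic maps of the other lists are defined there as $\Lambda_I=\mathcal K_I^\psi$, $\mathcal H_I=\mathcal K_I^\phi$ and $\mathcal F_I=\mathcal K_I^{\phi\psi}$, using the commuting involutions
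\[
\psi_p(x)=px^{-1},\qquad \phi_p(x)=(x-p)(x-1)^{-1}.
\]
With $\Pi=\left(\begin{smallmatrix}0&\zeta\\ 1&0\end{smallmatrix}\right)$ we have $L_{\mathcal K}(\psi_p(x))=\Pi L_{\mathcal K}(x)\Pi^{-1}$ and $\Pi^2=\zeta I$. Hence $\psi$ is a symmetry of $\mathcal K_I$, and $\Pi L_{\mathcal K}$ is a strong $2\times2$ Lax matrix of $\Lambda_I$. In contrast, we shall see that $\phi$ is not a symmetry in the non-abelian setting.

\subsection{The maps $F_I$, $F_{II}$ and $F_{IV}$ have no non-abelian YB lift}

\begin{definition}
A \emph{lift} of a map $F^{p,q}$ is a pair of non-commutative rational expressions, built from $x,y$ and complex constants by sums, products and inverses, that are defined at generic $(x,y)\in\C^2$ and agree there with $F^{p,q}$.
\end{definition}

We do not assume that a lift is quadrirational, has a Lax matrix, or depends regularly on $p,q$.

\begin{theorem}\label{nogo}
Let $F$ be $F_I$, $F_{II}$ or $F_{IV}$, and fix $p,q,r$. No lifts of $F^{p,q}$, $F^{p,r}$, $F^{q,r}$ satisfy \eqref{YB} on generic upper triangular $2\times2$ complex matrices.
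\end{theorem}

\begin{proof}
Suppose that such lifts exist. We write $u^{pq}(x,y)$ for the first component of the scalar map $F^{p,q}$.

\emph{Step 1: evaluation on triangular matrices.} We use a standard device of non-commutative function theory \cite{KV}. Let $\Omega^{pq}\subset\C^2$ be the Zariski open set on which the lift of $F^{p,q}$ is defined. By induction on the expression, the first component of the lift acts as
\[
\left(\begin{pmatrix}x&\xi\\0&x'\end{pmatrix},\begin{pmatrix}y&0\\0&y'\end{pmatrix}\right)\longmapsto
\begin{pmatrix}u^{pq}(x,y)&\xi\,\alpha^{pq}(x,y;x',y')\\0&u^{pq}(x',y')\end{pmatrix},
\]
where $\alpha^{pq}$ is rational and \emph{regular on $\Omega^{pq}\times\Omega^{pq}$}. Indeed, inverting a triangular matrix only introduces its diagonal entries as denominators. For $y'=y$ the second matrix is scalar, and diagonalizing the first gives
\begin{equation}\label{divdiff}
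\alpha^{pq}(x,y;x',y)=\frac{u^{pq}(x,y)-u^{pq}(x',y)}{x-x'} .
\end{equation}
In particular $\alpha^{pq}\not\equiv0$.

On $\C^3$ put $(\tilde y,\tilde z)=F^{q,r}(y,z)$ and
\begin{equation}\label{cube}
x_1=u^{pq}(x,y),\qquad x_2=u^{pr}(x,\tilde z),\qquad x_3=u^{pr}(x_1,z)=u^{pq}(x_2,\tilde y).
\end{equation}
The last equality is the first component of the scalar YB equation. Define four rational maps $\C^3\to\C^2$ by
\[
\pi_1=(x,y),\qquad \pi_2=(x_1,z),\qquad \pi_3=(x,\tilde z),\qquad \pi_4=(x_2,\tilde y).
\]
Let $\alpha_i=\alpha^{pq}\circ(\pi_i\times\pi_i)$ for $i=1,4$, and $\alpha_i=\alpha^{pr}\circ(\pi_i\times\pi_i)$ for $i=2,3$. Evaluate \eqref{YB} with the first argument triangular and the other two diagonal. The upper right entry of the first component gives
\begin{equation}\label{cocycle}
\alpha_1\alpha_2=\alpha_3\alpha_4\qquad\text{on }\C^3\times\C^3 .
\end{equation}

\emph{Step 2: the fibres of the $\pi_i$.} Let $\theta_i$ be a rational vector field spanning $\ker d\pi_i$. We claim that at a generic point:
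\begin{enumerate}
\item[(i)] $\theta_1,\theta_3$ span $\ker dx$, and $\theta_2,\theta_4$ span $\ker dx_3$;
\item[(ii)] $\theta_1,\theta_4,[\theta_1,\theta_4]$ are linearly independent, and so are $\theta_2,\theta_3,[\theta_2,\theta_3]$.
\end{enumerate}
Claim (i) is clear in the birational coordinates $(x,y,\tilde z)$ and $(x_3,\tilde y,z)$ respectively.

For (ii) use the coordinates $(x,y,s)$ with $s=\tilde z$. By (P2), $\pi_4=(u^{pr}(x,s),u^{qr}(y,s))$. So we may take
\[
\theta_1=\partial_s,\qquad \theta_4=\partial_s+f(x,s)\partial_x+g(y,s)\partial_y,\qquad
f=-\frac{\partial_su^{pr}}{\partial_xu^{pr}},\quad g=-\frac{\partial_su^{qr}}{\partial_yu^{qr}} .
\]
Linear dependence would mean $\partial_s\log f=\partial_s\log g$. Both sides would then depend on $s$ alone, so $f=f_1(x)f_2(s)$. However, $f$ vanishes when $X_p(x)$ lies on the tangent to $C_r$ at a generic point $X_r(s)$, because the line joining these two points is then stationary in $s$. Such pairs $(x,s)$ form a curve on which neither $x$ nor $s$ is constant. So $f$ is not such a product. The pair $\theta_3,\theta_2$ is treated in the same way, exchanging $(y,q)$ with $(\tilde z,r)$.

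\emph{Step 3: $\alpha^{pq}$ and $\alpha^{pr}$ split.} Choose a Zariski open set $\Omega\subset\C^3$ on which the $\theta_i$ are regular, (i) and (ii) hold, and each $\pi_i$ is a submersion into the corresponding set $\Omega^{pq}$ or $\Omega^{pr}$. All the $\alpha_i$ are regular on $\Omega\times\Omega$. Each component of $\{\alpha_i=0\}$ is a hypersurface tangent to both copies of $\theta_i$, one on each factor. By (ii), no hypersurface in $\Omega\times\Omega$ is tangent to both copies of $\theta_1$ and of $\theta_4$. So the zero sets of $\alpha_1$ and $\alpha_4$ have no common component. The same holds for $\alpha_2$ and $\alpha_3$.

Suppose that a component $D$ of $\{\alpha^{pq}=0\}\subset\C^2\times\C^2$ dominates both factors. Then its preimages in $\Omega\times\Omega$ under $\pi_1\times\pi_1$ and $\pi_4\times\pi_4$ are non-empty. By \eqref{cocycle}, a component of the first preimage is also a component of $\{\alpha_3=0\}$. By (i), the conormal line of $D$ at a generic point therefore lies in $\operatorname{span}(dx,dx')$. Likewise, a component of the second preimage is a component of $\{\alpha_2=0\}$. Since $x_3=u^{pq}\circ\pi_4$, the same conormal line lies in $\operatorname{span}(du,du')$, where $u=u^{pq}(x,y)$ and $u'=u^{pq}(x',y')$. But $dx,du,dx',du'$ are independent at a generic point of $D$, by (P1) and dominance. This is a contradiction.

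Hence every irreducible factor of the numerator of $\alpha^{pq}$ depends only on $(x,y)$ or only on $(x',y')$. By Step 1 the same is true of the denominator. The argument applies equally to $\alpha^{pr}$, with $\pi_3,\pi_2$ in place of $\pi_1,\pi_4$. Thus
\[
\alpha^{pq}=a(x,y)\,\bar a(x',y'),\qquad \alpha^{pr}=b(x,y)\,\bar b(x',y')
\]
with rational $a,\bar a,b,\bar b$. Separating primed and unprimed variables in \eqref{cocycle}, we obtain a constant $c\neq0$ such that
\begin{equation}\label{half}
a(x,y)\,b(x_1,z)=c\;b(x,\tilde z)\,a(x_2,\tilde y).
\end{equation}

\emph{Step 4: the square root.} The function $u^{pq}$ is a M\"obius transformation in $x$. Let $d(x,y)$ be the denominator of $P$ in Appendix \ref{app}. Then \eqref{divdiff} equals $\delta(y)/\big(d(x,y)d(x',y)\big)$, where
\begin{equation}\label{delta}
\delta=p(p-1)(q-p)\,y(y-1)(y-q),\qquad \delta=\frac{q-p}{p}\,y(y-1),\qquad \delta=(p-q)\,y
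\end{equation}
for $F_I$, $F_{II}$, $F_{IV}$ respectively. So the product $ad$ does not depend on $x$, and
\[
h:=\frac{\partial_xu^{pq}}{a^2}=\frac{\delta}{(ad)^2}
\]
is a function of $y$ alone. In the same way $k:=\partial_xu^{pr}/b^2$ depends only on its second argument.

Differentiate the last equality of \eqref{cube} with respect to $x$, and divide by the square of \eqref{half}. This gives
\[
c^2\,h(y)\,k(z)=h(\tilde y)\,k(\tilde z).
\]
By (P2) we may exchange $y$ and $\tilde y$. Hence $h(y)^2=h(\tilde y)^2$, and $h$ is constant by (P1). So $\delta$ is a square in $\C(y)$. But each polynomial in \eqref{delta} has a simple zero at $y=0$.
\end{proof}

\begin{corollary}\label{cor}
Let $\mathcal A$ be $\Mat_n(\C)$ with $n\geq2$, or a non-commutative division ring whose center contains $\C$. No lift of $F_I$, $F_{II}$ or $F_{IV}$ is a YB map on $\mathcal A$. In particular, the maps $\mathcal F_I,\mathcal F_{II},\mathcal F_{IV}$ and $\mathcal H_I$ of \cite{KK,KKN} are not YB maps on $\mathcal A$.
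\end{corollary}

\begin{proof}
For $\Mat_n(\C)$, add a generic diagonal block to the $2\times2$ matrices. For division rings we use Amitsur's theorem \cite{Am}, \cite[Chapter 8]{Row}. It states that a rational identity with complex coefficients that holds on $\mathcal A$ also holds, wherever defined, on $\Mat_n(\C)$. Here $n^2$ is the dimension of $\mathcal A$ over its center if this is finite, and $n$ is arbitrary otherwise.

Up to a change of parameters, $\mathcal F_I,\mathcal F_{II},\mathcal F_{IV}$ are lifts of $F_I,F_{II},F_{IV}$. Finally, $\psi$ is a symmetry of $\mathcal K_I$ and commutes with $\phi$, so $\psi\times\psi$ commutes with $\mathcal H_I$. If $\mathcal H_I$ were a YB map, then $\mathcal F_I=\mathcal H_I^\psi$ would be one too.
\end{proof}

\begin{remark}
Since Corollary \ref{cor} contradicts \cite[Proposition 3.2 and Appendix A]{KK}, we add a direct check. After changing the sign of the parameters, $\mathcal F_{IV}$ is
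\[
u=y+(q-p)(x-y)^{-1}y,\qquad v=x+(q-p)(x-y)^{-1}x .
\]
Here $\alpha^{pq}=(p-q)y'/\big((x-y)(x'-y')\big)$. Put $P=1+\frac{r-q}{y-z}$, so that $\tilde y=zP$ and $\tilde z=yP$. Then
\[
(x-\tilde z)(x_2-\tilde y)=P\,\big((x-y)(y-z)+(q-p)y\big)=P\,(x-y)(x_1-z).
\]
Hence $\alpha_3\alpha_4/(\alpha_1\alpha_2)=P'/P\neq1$, where $P'$ is $P$ in the primed variables. So \eqref{cocycle} fails.

The error lies in the statement of \cite[Proposition 3.1]{KK} that $\phi$ is a symmetry. This is easiest to see for $\mathcal K_{II}$, where $\phi\psi$ becomes $x\mapsto1-x$ and
\[
v=x+\tfrac{q-p}{p}\,(1-x)(1-x-y)^{-1}x .
\]
Conjugation by $x\mapsto1-x$ turns this into $x+\frac{q-p}{p}\,x(1-x-y)^{-1}(1-x)$, with the factors in the opposite order. The two-matrix identities of \cite[Proposition 2.3]{KKN} do not use the symmetry property and are not affected.
\end{remark}

\subsection{The $F$-list over an algebra with an involution}

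The reversal of factors just observed can be undone by an anti-automorphism. We first need a two-matrix identity for all five types. We define lifts $\mathcal F:(x,y)\mapsto(u,v)$ and matrices $L,M$ with $ML=m(p,\zeta)I$ as follows.

For type $I$ let $L=L_{\mathcal K}$, $m=(p-1)(p-\zeta)$, $M=mL^{-1}$, and
\begin{equation}\label{FI}
\begin{gathered}
u=p+p(p-1)\Gamma^{-1}(y-q),\qquad v=q+q(q-1)\Gamma^{-1}(x-p),\\
\omega=(qx-py)(x-y)^{-1},\qquad \Gamma=\omega(x-1)-q(x-p)=\omega(y-1)-p(y-q).
\end{gathered}
\end{equation}
For the other types take $c_p,\rho_1,\rho_2$ from Table \ref{rho}. Let $m=(\zeta-p)/c_\zeta$ and
\begin{equation}\label{FII}
\begin{gathered}
u=y+\frac{p-q}{c_p}\,\rho_1(y)(x-y)^{-1}\rho_2(y),\qquad v=x+\frac{p-q}{c_q}\,\rho_1(x)(x-y)^{-1}\rho_2(x),\\
L=\rho_1(x)^{-1}T,\qquad M=\rho_2(x)^{-1}T,\qquad T=\begin{pmatrix}x&m\rho_1(x)\rho_2(x)-x^2\\ 1&-x\end{pmatrix}.
\end{gathered}
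\end{equation}

\begin{table}[htbp]
\centering
\begin{tabular}{|c|c|c|c|c|}
\hline
 & $II$ & $III$ & $IV$ & $V$\\ \hline
$c_p$ & $p$&$p$&$1$&$1$\\ \hline
$(\rho_1(x),\rho_2(x))$ & $(x-1,\,x)$&$(x,\,x)$&$(1,\,-x)$&$(1,\,1)$\\ \hline
\end{tabular}
\caption{Data for the lifts of $F_{II},\dots,F_V$}\label{rho}
\end{table}

Up to a change of parameters, these are the maps of the $\mathcal F$-list of \cite{KK}. For type $I$ the next identity is item 4 of \cite[Proposition 2.3]{KKN}. We give a direct proof for all types.

\begin{proposition}\label{two}
If $(u,v)=\mathcal F(x,y)$, then $M(u,p,\zeta)L(v,q,\zeta)=M(y,q,\zeta)L(x,p,\zeta)$.
\end{proposition}

\begin{proof}
\emph{Type $I$.} Put $t=yx^{-1}$. The right side equals
\[
(q-1)\diag(y-q,1-y)^{-1}\,W_{q,p}(t)\,\diag(x-p,1-x),\qquad
W_{q,p}(t)=\begin{pmatrix}q-\zeta t&\zeta(q-pt)\\ t-1&pt-\zeta\end{pmatrix}.
\]
The element $\omega=(q-pt)(1-t)^{-1}$ commutes with $t$, and $\omega-q=t(\omega-p)$. From \eqref{FI},
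\begin{align*}
\Gamma\diag(u-p,1-u)&=(p-1)\diag(p,\omega)\diag(y-q,1-y),\\
\Gamma\diag(v-q,1-v)&=(q-1)\diag(q,\omega)\diag(x-p,1-x).
\end{align*}
Moreover $\Gamma u=pt\big((\omega-1)x-\omega+p\big)$ and $\Gamma v=q\big((\omega-1)x-\omega+p\big)$, so $uv^{-1}=\Gamma^{-1}(pt/q)\Gamma$. The claim thus reduces to
\[
\diag(p,\omega)^{-1}\,W_{p,q}(pt/q)\,\diag(q,\omega)=W_{q,p}(t),
\]
which follows entry by entry from $\omega(1-t)=q-pt$.

\emph{Types $II$--$V$.} Put $k_p=m(p,\zeta)/c_p$, so that $k_q-k_p=(p-q)/(c_pc_q)$. Define
\begin{gather*}
D=\rho_2(y)^{-1}(x-y)\rho_1(x)^{-1},\qquad E_1=c_q\,\rho_1(y)\rho_1(x)^{-1},\qquad E_2=c_p\,\rho_2(y)^{-1}\rho_2(x),\\
\eta=y+k_qE_1D^{-1},\qquad \chi=x-k_pD^{-1}E_2 .
\end{gather*}
Multiplying out gives
\[
M(y,q,\zeta)L(x,p,\zeta)=\begin{pmatrix}\eta D&-\eta D\chi-k_pk_qE_1D^{-1}E_2\\ D&-D\chi\end{pmatrix}.
\]
It suffices to show that $D,E_1,E_2,\eta,\chi$ are invariant under $(y,q,x,p)\mapsto(u,p,v,q)$.

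Let $\varepsilon_i$ be the coefficient of $x$ in $\rho_i(x)$, and put $\nu=p-q$ and $G=(x-y)^{-1}$. Since $c_p-c_q=\varepsilon_1\varepsilon_2\nu$, we may define
\begin{align*}
H&=c_p+\varepsilon_1\nu G\rho_2(y)=c_q+\varepsilon_1\nu G\rho_2(x),\\
J&=c_p+\varepsilon_2\nu\rho_1(y)G=c_q+\varepsilon_2\nu\rho_1(x)G .
\end{align*}
Then \eqref{FII} gives
\[
c_p\rho_1(u)=\rho_1(y)H,\quad c_q\rho_1(v)=\rho_1(x)H,\quad c_p\rho_2(u)=J\rho_2(y),\quad c_q\rho_2(v)=J\rho_2(x).
\]
So $E_1$ and $E_2$ are invariant. The invariance of $D$ amounts to $J(x-y)H=c_pc_q(v-u)$, and both sides equal
\[
c_pc_q(x-y)+\nu\big(c_p\varepsilon_1\rho_2(x)+c_q\varepsilon_2\rho_1(y)\big)+\varepsilon_1\varepsilon_2\nu^2\rho_1(y)G\rho_2(x).
\]
Finally, \eqref{FII} says that $u=y+(k_q-k_p)E_1D^{-1}$ and $v=x+(k_q-k_p)D^{-1}E_2$. This is the invariance of $\eta$ and $\chi$.
\end{proof}

Now let the algebra $\mathcal A$ carry an \emph{involution}, that is, a $\C$-linear map with $(xy)^*=y^*x^*$ and $x^{**}=x$. The main example is $\Mat_n(\C)$ with transposition.

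\begin{theorem}\label{star}
For each of the five types, define $\mathcal F^*:(x,y)\mapsto(u,v)$ by $(u^*,v)=\mathcal F(x,y^*)$. Then $\mathcal F^*$ is a quadrirational YB map on $\mathcal A$, with the strong $4\times4$ Lax matrix
\begin{equation}\label{L4}
\mathbf L(x,p,\zeta)=\begin{pmatrix}0&M(x^*,p,\zeta)\\ L(x,p,\zeta)&0\end{pmatrix}.
\end{equation}
For $\mathcal A=\C$ it is the corresponding map of the $F$-list.
\end{theorem}

Rationality here refers to the variables and their images under $*$. For example, $\mathcal F^*_{IV}$ reads
\[
u=y+(q-p)\,y\,(x^*-y)^{-1},\qquad v=x+(q-p)(x-y^*)^{-1}x .
\]

\begin{proof}
With the parameters suppressed, \eqref{lax} for $\mathbf L$ consists of the two equations
\begin{equation}\label{blocks}
M(u^*)L(v)=M(y^*)L(x),\qquad L(u)M(v^*)=L(y)M(x^*).
\end{equation}
The first is Proposition \ref{two}. For the second, let $\Sigma=\left(\begin{smallmatrix}1&-\zeta\\-\zeta&\zeta\end{smallmatrix}\right)$ for type $I$ and $\Sigma=\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$ otherwise. Then $\tilde L=\Sigma L$ is a symmetric matrix, and so is $\tilde M=M\Sigma^{-1}=m\tilde L^{-1}$. The first equation also holds for $\tilde M,\tilde L$. Transposition combined with $*$ is an anti-automorphism of $\Mat_2(\mathcal A)$, and it turns that equation into
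\[
\tilde L(v^*)\tilde M(u)=\tilde L(x^*)\tilde M(y).
\]
Invert both sides, multiply by $m(p,\zeta)m(q,\zeta)$, and remove the conjugation by $\Sigma$. This gives the second equation of \eqref{blocks}.

Next we show that a product $\mathbf L(x_k,p_k,\zeta)\cdots\mathbf L(x_1,p_1,\zeta)$ with given distinct $p_i$ determines all the $x_i$, by the usual kernel argument \cite{Ves}. Its first block column contains the product $\cdots M(x_2^*)L(x_1)$. At $\zeta=p_1$ all factors but the last are invertible, because $m(p_j,p_1)\neq0$ for $j\neq 1$. So its kernel in $\mathcal A^2$ is that of $L(x_1,p_1,p_1)$. This kernel is $(s,1)^T\mathcal A$, where $s=p_1+p_1(p_1-1)(x_1-p_1)^{-1}$ for type $I$ and $s=x_1$ otherwise. Thus $x_1$ is determined. We cancel the last factor for generic $\zeta$ and repeat. The case $k=2$ shows that $\mathbf L$ is strong, and the case $k=3$ gives \eqref{YB}.

It remains to see that $u(\cdot,y)$ and $v(x,\cdot)$ have rational inverses, and it is enough to do so for $\mathcal F$. This is evident in \eqref{FII}. In \eqref{FI} we have
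\[
\omega=q+(q-p)y(x-y)^{-1}=p+(q-p)x(x-y)^{-1}.
\]
So each step of $x\mapsto\omega\mapsto\Gamma\mapsto u$ (for fixed $y$) and of $y\mapsto\omega\mapsto\Gamma\mapsto v$ (for fixed $x$) is rationally invertible.
\end{proof}

\begin{remark}\label{rem35}
For types $III$ and $V$ we have $M=L$. Proposition \ref{two} and the kernel argument then show that $\mathcal F_{III}$ and $\mathcal F_V$, which go back to \cite{ABS}, are YB maps with the strong Lax matrix $L$, with no involution needed. In the abelian case the values of $L$ span $\mathfrak{sl}_2$, so $L$ is irreducible.
\end{remark}

\begin{remark}
For an arbitrary algebra $\mathcal A$, Theorem \ref{star} applies to $\mathcal A\times\mathcal A^{op}$ with $(x_1,x_2)^*=(x_2,x_1)$. So every map of the $F$-list extends to a two-component YB map over any complex division algebra, even when Corollary \ref{cor} rules out a one-component lift.
\end{remark}

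\section{Discussion}

We have found the minimal size of a strong rational Lax matrix for each map of the $F$-list, and shown that exactly two of these maps, $F_{III}$ and $F_V$, have non-abelian YB lifts. Both results reflect the same geometry. The pencils of $F_I,F_{II}$ and $F_{IV}$ are those with a simple base point. This point is $Z$ in the proof of Proposition \ref{class}, and it gives the simple zero of $\delta$ in \eqref{delta}. Over an algebra with an involution the whole list lifts, with the single Lax matrix \eqref{L4}.

Two questions remain open. We do not know whether the size $4$ in \eqref{L4} is minimal for $\mathcal F_I^*,\mathcal F_{II}^*$ and $\mathcal F_{IV}^*$. We have also not classified the YB lifts of $F_{III}$, $F_V$ and the $H$-list. The splitting argument in the proof of Theorem \ref{nogo} may be a starting point for this.

\appendix
\section{The $F$-list and its relations in separated variables}\label{app}

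In the normalization of \cite{ABS} the maps are
\begin{align*}
u&=pyP,& v&=qxP,& P&=\frac{(1-q)x+q-p+(p-1)y}{q(1-p)x+(p-q)xy+p(q-1)y},&&(F_I)\\
u&=yP/p,& v&=xP/q,& P&=\frac{px-qy+q-p}{x-y},&&(F_{II})\\
u&=yP/p,& v&=xP/q,& P&=\frac{px-qy}{x-y},&&(F_{III})\\
u&=yP,& v&=xP,& P&=\frac{x-y+q-p}{x-y},&&(F_{IV})\\
u&=y+P,& v&=x+P,& P&=\frac{p-q}{x-y}.&&(F_V)
\end{align*}
If the line $w=\kappa_1x+\kappa_0$ meets $C_p$ at $X_p(x)$ and $X_p(u)$, then $x,u$ are the roots of the quadratic $Q_p(1,t,\kappa_1t+\kappa_0)$ in $t$. By Vieta's formulas, the following expressions depend only on $\kappa_0,\kappa_1$:
\begin{align*}
F_I:&\quad \frac{xu}{p},\qquad \frac{(x-1)(u-1)}{p-1},\qquad \frac{(x-p)(u-p)}{p(p-1)};\\
F_{II}:&\quad pxu,\qquad p(x-1)(u-1),\qquad p(x+u-1);\\
F_{III}:&\quad pxu,\qquad p(x+u);\\
F_{IV}:&\quad xu,\qquad x+u-p,\qquad (x-p)^2+(u-p)^2-p^2;\\
F_V:&\quad xu-p,\qquad x+u .
\end{align*}
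Each of them therefore equals the same expression in $(y,v,q)$. See \cite{Kas} for invariants of this kind. In every case the first two relations are linear in $u,v$, and their solution is the map listed above. This confirms Table \ref{conics}.

\begin{thebibliography}{99}

\bibitem{ABS} V.E. Adler, A.I. Bobenko and Yu.B. Suris, Geometry of Yang--Baxter maps: pencils of conics and quadrirational mappings, \emph{Comm. Anal. Geom.} 12 (2004), 967--1007.

\bibitem{Am} S.A. Amitsur, Rational identities and applications to algebra and geometry, \emph{J. Algebra} 3 (1966), 304--359.

\bibitem{BB} W. Blaschke and G. Bol, \emph{Geometrie der Gewebe}, Springer, 1938.

\bibitem{Drin} V.G. Drinfeld, On some unsolved problems in quantum group theory, \emph{Lecture Notes in Math.} 1510 (1992), 1--8.

\bibitem{Gy} Y. Gyotoku, The independence-preserving property and planar web geometry, arXiv:2607.20646.

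\bibitem{KV} D.S. Kaliuzhnyi-Verbovetskyi and V. Vinnikov, \emph{Foundations of Free Noncommutative Function Theory}, Amer. Math. Soc., 2014.

\bibitem{Kas} P. Kassotakis, Invariants in separated variables: Yang--Baxter, entwining and transfer maps, \emph{SIGMA} 15 (2019), 048.

\bibitem{KK} P. Kassotakis and T. Kouloukas, On non-abelian quadrirational Yang--Baxter maps, \emph{J. Phys. A} 55 (2022), 175203. Statements are cited from arXiv:2109.11975.

\bibitem{KKN} P. Kassotakis, T.E. Kouloukas and M. Nieszporski, On refactorization problems and rational Lax matrices of quadrirational Yang--Baxter maps, arXiv:2501.15344.

\bibitem{KRK} S. Konstantinou-Rizos and T. Kouloukas, Scalene Yang--Baxter maps and Lax triples, arXiv:2604.27060.

\bibitem{KP} T.E. Kouloukas and V.G. Papageorgiou, Yang--Baxter maps with first-degree-polynomial $2\times2$ Lax matrices, \emph{J. Phys. A} 42 (2009), 404012.

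\bibitem{PSTV} V.G. Papageorgiou, Yu.B. Suris, A.G. Tongas and A.P. Veselov, On quadrirational Yang--Baxter maps, \emph{SIGMA} 6 (2010), 033.

\bibitem{PP} J.V. Pereira and L. Pirio, \emph{An Invitation to Web Geometry}, Springer, 2015.

\bibitem{Row} L.H. Rowen, \emph{Polynomial Identities in Ring Theory}, Academic Press, 1980.

\bibitem{SV} Yu.B. Suris and A.P. Veselov, Lax matrices for Yang--Baxter maps, \emph{J. Nonlinear Math. Phys.} 10, suppl. 2 (2003), 223--230.

\bibitem{Ves} A.P. Veselov, Yang--Baxter maps and integrable dynamics, \emph{Phys. Lett. A} 314 (2003), 214--221.

\end{thebibliography}

\end{document}
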